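\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Al}{\mathscr{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\nn}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\begin{document}

\title[Long-range interactions and gapped phases]{Long-range interactions cannot connect\\ distinct gapped phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that few-body interactions decaying as $r^{-\alpha}$ in $D$ dimensions do not merge gapped phases of quantum spin systems, for any $\alpha>D$. Suppose that two finite-range Hamiltonians, one of which is stable under weak short-range perturbations, are joined by a gapped path with such interactions of arbitrary strength. Then they are joined by a gapped path of finite range, uniformly in the volume. The same holds when their ground states are related by a long-range evolution of finite duration, and in the presence of an on-site symmetry.
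\end{abstract}

\maketitle

\section{Introduction}

In a quantum spin system with short-range interactions, a local disturbance spreads at a finite speed \cite{LR}. For interactions decaying as $r^{-\alpha}$ in $D$ dimensions, Hastings and Koma \cite{HK} found a logarithmic light cone when $\alpha>D$. Foss-Feig et al.\ \cite{FGCG} and Matsuta, Koma and Nakamura \cite{MKN} improved it to a power law when $\alpha>2D$, and the optimal exponents in that range were obtained in \cite{KS,T1,T2}. For $D<\alpha\le 2D$, signals can outrun every power of the time \cite{T2}.

One of the main uses of these bounds is the theory of gapped phases \cite{HW,CGW,BMNS}. Two finite-range Hamiltonians are in the same phase if a gapped path of short-range Hamiltonians joins them. Real interactions have power-law tails, so one must ask whether a path with such tails can go around a phase transition that no short-range path avoids. For free fermions, Gong, Guaita and Cirac \cite{GGC} showed that the short-range classification persists when $\alpha>D$. For interacting systems, the closest results that we know are of two kinds. First, certain gapped Hamiltonians are stable under \emph{weak} long-range perturbations: frustration-free ones when the decay is fast enough \cite{MZ}, and Ising-type models and stabilizer codes under summable perturbations \cite{LL,YL}. Second, when the decay is fast enough, the ground states along a gapped path are related by a quasi-local evolution \cite{TW}, which is itself of long range. Neither kind of result turns a long-range path into a short-range one. In the opposite direction, few-body gates with no decay at all do connect distinct symmetry-protected phases \cite{SDLN}.

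We answer the question for interacting spin systems in every dimension and for every $\alpha>D$. A phase that contains one stable Hamiltonian does not merge with any other phase. In particular, a nontrivial gapped Hamiltonian cannot be trivialized with the help of power-law interactions. The interactions need not be weak, and the only information used about the interior of the path is its gap.

Section~\ref{sec:model} sets up the models and states the result, Theorem~\ref{thm:main}. Section~\ref{sec:decomp} introduces the class of observables on which the argument rests, and Section~\ref{sec:proof} contains the proof. The two main estimates are derived in Appendices~\ref{app:LR} and \ref{app:rel}. Appendix~\ref{app:ex} gives criteria for stability.

\section{Models and main result}\label{sec:model}

Let $(\Omega,d)$ be a finite metric space of diameter $L$. We write $B_r(x)$ for a closed ball and $X^r$ for the closed $r$-neighborhood of a set $X$, and we assume
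\[
|B_r(x)|\le C_0(1+r)^D,\qquad r\ge0,\ x\in\Omega,
\]
with $D\ge1$. Each site carries a Hilbert space of dimension at most $N$, and $\Al_X$ is the algebra of observables supported in $X$. For a Hamiltonian $H$, let $E_1(H)\le E_2(H)\le\cdots$ be its eigenvalues. We fix $m\ge1$ and put $\gap(H)=E_{m+1}(H)-E_m(H)$. When this is positive, $P(H)$ is the spectral projection for the lowest $m$ eigenvalues.

We compare two finite-range Hamiltonians
\[
H_0=\sum_x h_x,\qquad H_1=\sum_x h'_x,\qquad \gap(H_0),\ \gap(H_1)\ge\gamma>0,
\]
whose terms are self-adjoint elements of $\Al_{B_{R_0}(x)}$ of norm at most $J$. We normalize $E_1(H_0)=0$, and write $P=P(H_0)$ and $\omega(A)=\operatorname{tr}(PA)/m$. The first assumption says that long-range interactions connect $H_0$ to $H_1$.

\begin{ass}\label{ass:A}
There are self-adjoint $\Phi_Z(s)\in\Al_Z$, for $1\le|Z|\le q$ and $s\in[0,1]$, and an exponent $a>0$, such that
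\begin{equation}\label{eq:tail}
\max_{x\in\Omega}\sum_{Z\ni x;\ \diam Z\ge R}\|\Phi_Z(s)\|\le J(1+R)^{-a},\qquad R\ge0,
\end{equation}
and one of the following holds for $H(s)=\sum_Z\Phi_Z(s)$.
\begin{enumerate}
\item[(i)] $\Phi$ is continuous and piecewise $C^1$, and its derivative also obeys \eqref{eq:tail}. Moreover $H(0)=H_0$, $H(1)=H_1$, and $\gap(H(s))\ge\gamma$ for all $s$.
\item[(ii)] $\Phi$ is piecewise continuous, and the unitary $U$ generated by $H(s)$ on $[0,1]$ satisfies $UPU^*=P(H_1)$.
\end{enumerate}
\end{ass}

Condition \eqref{eq:tail} is the tail condition of \cite{MKN}. Two-body interactions bounded by a multiple of $d(x,y)^{-\alpha}$ on a $D$-dimensional lattice satisfy it with $a=\alpha-D$. The constant $J$ is arbitrary, so (ii) covers evolutions of any fixed duration.

The second assumption concerns $H_0$ alone. We call a self-adjoint $T$ with $TP=0$ an \emph{annihilator}, and we set
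\[
|M|_{x,p}=\|M\|+\sup_{r\ge0}\,(1+r)^p\dist(M,\Al_{B_r(x)}).
\]

\begin{ass}\label{ass:B}
There are $\kappa\in(0,1]$, $p\ge1$ and $C_1$ with the following properties.
\begin{enumerate}
\item[(i)] $\|PAP-\omega(A)P\|\le C_1e^{-L^\kappa}\|A\|$ if $A\in\Al_X$ and $\diam X\le L^\kappa$.
\item[(ii)] $\sum_xT_x\le C_1H_0$ for all annihilators $T_x$ with $|T_x|_{x,p}\le1$.
\end{enumerate}
\end{ass}

We then call $H_0$ \emph{stable}. Part (i) is local indistinguishability of the ground states, and it is automatic if $m=1$. Part (ii) holds as soon as weak short-range perturbations do not close the gap (Lemma~\ref{lem:C1}). Both parts hold for frustration-free Hamiltonians with a local gap and local topological order (Lemma~\ref{lem:C2}). Examples are the toric code and the product Hamiltonians $\sum_x(1-|\psi_x\rangle\langle\psi_x|)$.

The \emph{data} are $C_0,D,N,R_0,J,\gamma,q,a,\kappa,p$ and $C_1$. They do not include $\Omega$ or $m$. A circuit is a product of layers of unitary gates, the gates of one layer having disjoint supports.

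\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:A} and \ref{ass:B}, there is a circuit $V$, whose depth and gate diameters are bounded in terms of the data, such that
\begin{equation}\label{eq:main}
\gap\bigl((1-s)H_0+sV^*H_1V\bigr)\ge\gamma/2,\qquad 0\le s\le1.
\end{equation}
Consequently $H_0$ and $H_1$ are joined by a piecewise $C^1$ path of finite-range Hamiltonians with gap at least $\gamma/2$. The range, and the norms of the local terms and of their derivatives, are bounded in terms of the data. If all $h_x$, $h'_x$ and $\Phi_Z(s)$ commute with an on-site unitary representation of a group, then so do the gates of $V$ and all terms of the path.
\end{thm}

Let us describe what this means for the classification of phases. A finite-range gapped path satisfies Assumption~\ref{ass:A}(i), and paths can be concatenated. Hence $H_0$ and $H_1$ are in the same phase whenever Assumption~\ref{ass:A} holds and the phase of $H_0$ contains \emph{some} stable Hamiltonian. Every invariant of finite-range gapped paths then agrees on $H_0$ and $H_1$. For the trivial phase no hypothesis remains. If a product state can be turned into the unique gapped ground state of a finite-range Hamiltonian by a power-law evolution in bounded time, then that Hamiltonian is trivial.

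The same goes for all invertible phases, up to product ancillas. Suppose that stacking $H_0$ with some $\bar H$ gives a trivial Hamiltonian. By the theorem, $H_1$ stacked with $\bar H$ is trivial too. The stack of $H_1$, $\bar H$ and $H_0$ is therefore in the phase of $H_0$ and in that of $H_1$.

The theorem is false for $a=0$, as the mechanism of \cite{SDLN} shows. Take a ring with a left and a right spin $1/2$ on each site, and impose $SO(3)$ symmetry. Let $H_0$ pair the two spins of each site into a singlet, and let $H_1$ pair them across the bonds. These lie in different symmetric phases \cite{PTBO}. Their ground states differ by a cyclic shift of the right spins. A shift is a product of two reflections, and a reflection is one layer of swaps. So Assumption~\ref{ass:A}(ii) holds with $a=0$.

Two questions are left open. We do not treat pairs of phases neither of which contains a stable Hamiltonian. Nor do we show that every gapped long-range Hamiltonian is connected to a finite-range one.

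\section{Decomposition of the observables}\label{sec:decomp}

When $a$ is small, an evolved observable is poorly approximated in a ball. We shall see that it is well approximated by a sum of terms with \emph{small supports}, which may be widely scattered. The bookkeeping uses higher-order versions of the Lipschitz seminorm of \cite{DMTL}, together with an Efron--Stein type expansion \cite{ES}. From now on $A\lesssim B$ means $A\le CB$, where $C$ depends only on the data and on fixed indices such as $k$ and $\beta$.

Let $\E_X$ be the normalized partial trace over $X$, viewed as a contraction of $\Al_\Omega$ onto $\Al_{\Omega\setminus X}$. Put $\partial_y=1-\E_{\{y\}}$ and $\partial_S=\prod_{y\in S}\partial_y$. These maps are commuting idempotents, and $\|\partial_S\|\le2^{|S|}$. We fix a total order on $\Omega$. Then
\begin{equation}\label{eq:tel}
1-\E_X=\sum_{y\in X}\partial_y\,\E_{\{z\in X:\,z<y\}},
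\end{equation}
and hence
\begin{equation}\label{eq:comm}
\|[A,M]\|\le2\|A\|\sum_{z\in Z}\|\partial_zM\|,\qquad A\in\Al_Z.
\end{equation}

Let $w(S)$ be the minimum of $\prod_{\{x,y\}}(1+d(x,y))$, the product running over the edges of a tree whose vertices lie in $\Omega$ and include $S$. Since $\log(1+d)$ is a metric, $w$ has the following properties.
\begin{enumerate}
\item[(W1)] $w$ is increasing, and $w(S\cup S')\le w(S)w(S')$ if $S\cap S'\ne\emptyset$.
\item[(W2)] $w(S\cup S')\le w(S)(1+r)^{|S'|}$ if $S'\subset S^r$.
\item[(W3)] $w(S)\ge(1+r)^{j/2}$ if $S$ contains $j\ge2$ points at mutual distances at least $r$. Also $w(\{x,y\})=1+d(x,y)$.
\end{enumerate}
For (W3), walk around the tree, which uses each edge twice.

For a nonnegative function $u(x,S)$ we define
\[
\|u\|_{k,\beta}=\max_{y}\sum_{\substack{x,\ |S|\le k:\\ y\in S\cup\{x\}}}w(S\cup\{x\})^\beta\,u(x,S).
\]
For a family $\bM=(M_x)_{x\in\Omega}$ of self-adjoint operators, $\|\bM\|_{k,\beta}$ is this norm of $u(x,S)=\|\partial_SM_x\|$, with $S=\emptyset$ included. We call $\bM$ \emph{sparse} if there are $\beta>0$ and constants $C_k$, depending only on the data, such that $\|\bM\|_{k,\beta}\le C_k$ for all $k$.

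A \emph{decomposition} of $\bM$ is an expression $M_x=\sum_{Z\ni x}M_{x,Z}$ with self-adjoint $M_{x,Z}\in\Al_Z$. Its size is measured by
\[
\nn{\bM}_{k,\beta}=\max_y\sum_x\sum_{Z\ni y}|Z|^k\Bigl(\max_{S\subset Z,\,|S|\le k}w(S)^\beta\Bigr)\|M_{x,Z}\|.
\]
As $\partial_SM_{x,Z}=0$ unless $S\subset Z$, we have $\|\bM\|_{k,\beta}\lesssim\nn{\bM}_{k+1,\beta}$. An interaction $(\Phi_Z)$ becomes a decomposed family once each $Z$ is assigned to one of its points. Conversely, a decomposed family gives the interaction $\Phi_Z=\sum_xM_{x,Z}$. In Assumption~\ref{ass:A} we have $w(Z)\le(1+\diam Z)^q$. Thus $\nn{\Phi}_{k,a/2q}\lesssim1$ for all $k$, and $\Phi$ is sparse.

\begin{lem}\label{lem:flow}
Let $\dot M_x(t)=i[\sum_Z\Phi_Z(t),M_x(t)]$ and $u_t(x,S)=\|\partial_SM_x(t)\|$ for $|S|\le k$. Then $u_t\le u_0+\int_0^t\mathbb{A}_{\Phi(s)}u_s\,ds$ pointwise, where
\[
(\mathbb{A}_\Phi u)(x,S)=2^{k+1}\sum_{Z\cap S\ne\emptyset}\|\Phi_Z\|\sum_{z\in Z}u\bigl(x,(S\setminus Z)\cup\{z\}\bigr).
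\]
Moreover $\|\mathbb{A}_\Phi u\|_{k,\beta}\lesssim\nn{\Phi}_{k+1,\beta}\|u\|_{k,\beta}$.
\end{lem}

\begin{proof}
If $Z\cap S=\emptyset$, then $\partial_S$ commutes with $[\Phi_Z,\cdot\,]$. These terms generate a norm-preserving evolution of $\partial_SM_x$. For the other terms, $\partial_S[\Phi_Z,M]=\partial_{S\cap Z}[\Phi_Z,\partial_{S\setminus Z}M]$. Duhamel's formula and \eqref{eq:comm} give the first claim.

For the second, put $T=(S\setminus Z)\cup\{z\}$ and $S'=S\cap Z$. Then $|T|\le k$, the triple $(S,Z,z)$ is determined by $(T,Z,z,S')$, and $w(S\cup\{x\})\le w(T\cup\{x\})\,w(S'\cup\{z\})$. If $y\in S\cup\{x\}$, then either $y\in T\cup\{x\}$ or $y\in Z$. In the first case we sum over $S'$, then $Z\ni z$, then $z\in T$, and finally $(x,T)$. In the second we sum first over $(x,T)$ with $T\ni z$, and then over $S'$, $z$ and $Z\ni y$.
\end{proof}

\begin{lem}\label{lem:dec}
Suppose that $\|\bM\|_{k,2\beta}\le C_k$ for all $k$. Then $\bM$ has a decomposition with $\nn{\bM}_{k,\beta}\le C'_k$ for all $k$. The terms $M_{x,Z}$ are obtained from $M_x$ by fixed linear combinations of the maps $\E_X$. If also $\max_x\|M_x\|\le\varepsilon$, then $\nn{\bM}_{k,\beta/2}\to0$ as $\varepsilon\to0$, for each $k\ge2$. The constants and the rate depend only on $\beta$, $(C_k)$, $C_0$ and $D$.
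\end{lem}

\begin{proof}
Write $M=\sum_{Q\subset\Omega}M[Q]$ with $M[Q]=\partial_Q\E_{\Omega\setminus Q}M$. For disjoint $T$ and $X$,
\begin{equation}\label{eq:cyl}
\sum_{Q\supset T,\ Q\cap X=\emptyset}M[Q]=\E_X\partial_TM.
\end{equation}
Let $\ell_j=2^j-1$. Define the net $N_j(Q)$ by repeatedly selecting the first point of $Q$ whose distance from all selected points exceeds $\ell_j$. A ball of radius $\ell_j$ contains at most one point of $N_{j+1}(Q)$, so $|N_j(Q)|$ is nonincreasing in $j$. Choose integers $2\le k_0\le k_1\le\cdots$ tending to infinity so slowly that $k_j16^{k_j}C_{2k_j}\le C2^j$.

For $Q\ne\emptyset$, let $j$ be the least index with $|N_j(Q)|<k_j$. Let $S=N_j(Q)$, and let $S'$ consist of the first $k_{j-1}$ points of $N_{j-1}(Q)$, with $S'=\emptyset$ if $j=0$. By monotonicity, the sets $Q$ with a given label $(j,S,S')$ are those for which $N_j(Q)=S$ and $N_{j-1}(Q)$ begins with $S'$. This condition says that $Q$ contains $T=S\cup S'$ and avoids a certain set $X\supset\Omega\setminus S^{\ell_j}$. By \eqref{eq:cyl}, the corresponding part of $M_x$ has norm at most $\|\partial_TM_x\|$. We assign it to the set $Z=(S\cup\{x\})^{\ell_j}$, which contains its support. The scalar $M_x[\emptyset]$ is assigned to $\{x\}$.

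By (W2), the weight of $Z$ in $\nn{\cdot}_{k,\beta}$ is $\lesssim(k_j2^{j(D+\beta)})^k\,w(T\cup\{x\})^\beta$. By (W3), $w(T\cup\{x\})\ge2^{(j-1)k_{j-1}/2}$ for $j\ge1$. Each $T$ arises from at most $16^{k_j}$ pairs $(S,S')$. If $y\in Z$, then $T\cup\{x\}$ meets $B_{\ell_j}(y)$. Hence the contribution of the scale $j\ge1$ is
\[
\lesssim\bigl(k_j2^{j(D+\beta)}\bigr)^k\,2^{jD}\,2^{-\beta(j-1)k_{j-1}/2}\,16^{k_j}C_{2k_j}.
\]
This is summable over $j$ for every $k$, because $k_j\to\infty$.

Finally, the sets of diameter greater than $r$ contribute at most $r^{-\beta/2}C'_k$ to $\nn{\bM}_{k,\beta/2}$. For the other sets containing $y$, the point $x$ and the label range over a number of values bounded in terms of $r$. Each such term has norm at most $4^{k_j}\varepsilon$. This proves the last claim.
\end{proof}

By Lemmas~\ref{lem:flow} and \ref{lem:dec} and Gronwall's inequality, a unitary generated in unit time by a sparse family maps sparse families to sparse families, and so does its inverse. For long times this argument gives exponential growth, which is too fast for our purpose. The following Lieb-Robinson bound removes the obstacle.

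\begin{prop}\label{prop:LR}
Let $H=\sum_Z\Phi_Z$ be time-independent with $\nn{\Phi}_{k+1,\beta}\lesssim1$, and let $\tau_t(M)=e^{itH}Me^{-itH}$. Then
\[
\|\tau_t\bM\|_{k,\beta}\le\exp\bigl[C(1+|t|)^\vartheta\bigr]\,\|\bM\|_{k,\beta},\qquad
\vartheta=\log_2\Bigl(1+\frac{D}{D+\beta}\Bigr)<1.
\]
\end{prop}

It is proved in Appendix~\ref{LBmulti}. By \cite[Lemma 2.3]{BMNS}, there is an even probability density $f$ whose Fourier transform $\hat f(E)=\int f(t)e^{itE}dt$ is supported in $[-\gamma/4,\gamma/4]$, and which is $O(e^{-|t|^\eta})$ for every $\eta<1$. As in \cite{HW,Kit,BMNS}, we set
\[
\F_H(A)=\int f(t)\tau_t(A)\,dt,\qquad \K_H(A)=\int f(t)\int_0^t\tau_u(A)\,du\,dt.
\]
Then
\begin{equation}\label{eq:FK}
A=\F_H(A)-i[H,\K_H(A)],
\end{equation}
and $\F_H(A)$ commutes with $P(H)$ whenever $\gap(H)\ge\gamma/2$. By Proposition~\ref{prop:LR}, both maps preserve sparseness if $H$ is the sum of a sparse family.

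The other main estimate extends Assumption~\ref{ass:B}(ii) from short-range to sparse families. Its proof is in Appendix~\ref{app:rel}.

\begin{prop}\label{prop:rel}
Under Assumption~\ref{ass:B}, for each $\beta>0$ there is $K\ge2$ such that every decomposed family $\bW$ with $[W_x,P]=0$ for all $x$ satisfies
\begin{equation}\label{eq:rel}
\pm\sum_x\bigl(W_x-\omega(W_x)\bigr)\le C\,\nn{\bW}_{K,\beta}\,(H_0+1).
\end{equation}
\end{prop}

Lastly, we approximate a sparse evolution by a circuit. As in \cite{FGCG,MKN}, the terms of large diameter are split off.

\begin{lem}\label{lem:circ}
Let $U$ be generated on $[0,1]$ by a sparse family. For every $\varepsilon>0$ there is a circuit $V$, with depth and gate diameters bounded in terms of $\varepsilon$ and the data, such that
\[
\max_x\|Vh_xV^*-Uh_xU^*\|\le\varepsilon .
\]
The family $(Vh_xV^*)$ is sparse, with constants independent of $\varepsilon$.
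\end{lem}

\begin{proof}
By Lemma~\ref{lem:dec}, we may take the generator to be an interaction $\Psi(t)$ with $\nn{\Psi(t)}_{k,\beta}\lesssim1$ for all $k$. Discard the terms with $\diam Z>R$. Color the remaining sets with $\chi=\chi(R)$ colors so that sets of one color are disjoint. Divide $[0,1]$ into $n\ge\chi^2$ equal intervals $I_j$. For each $j$, apply color by color the gates generated by $\Psi_Z(t)$, $t\in I_j$. Call the product $V_j$, and let $V=V_n\cdots V_1$.

By Lemma~\ref{lem:flow}, conjugation by $V_j$ multiplies $u$ by at most a product of $\chi$ time-ordered exponentials of nonnegative matrices. The first-order terms of this product add up to at most $\int_{I_j}\mathbb{A}_{\Psi(t)}dt$. So its norm is at most $1+C/n+C(\chi/n)^2\le1+2C/n$, for each $k$. This proves that $(Vh_xV^*)$ is uniformly sparse, and likewise for the partial products.

Put $n_2(M)=\sum_{1\le|S|\le2}\|\partial_SM\|$. By \eqref{eq:comm} and the first paragraph of the proof of Lemma~\ref{lem:flow}, double commutators of $M$ with $\Psi$, or with parts of $\Psi$, are $\lesssim n_2(M)$. The commutator with the discarded part is $\lesssim R^{-\beta}n_2(M)$. Let $U_j$ be the exact evolution on $I_j$. Expanding both conjugations to first order with Duhamel remainders, we get
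\[
\|V_jMV_j^*-U_jMU_j^*\|\lesssim\bigl(R^{-\beta}/n+\chi^2/n^2\bigr)\,n_2(M).
\]
Apply this to $M=V_{j-1}\cdots V_1h_xV_1^*\cdots V_{j-1}^*$ and sum over $j$. The total error is $\lesssim R^{-\beta}+\chi^2/n$. We choose $R$ large, and then $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We recall the spectral flow \cite{HW,BMNS}. Let $G(\lambda)$ be a piecewise $C^1$ path with gap at least $\gamma/2$, and let $\dot S=i\K_{G}(\dot G)S$ with $S(0)=1$. By \eqref{eq:FK},
\begin{equation}\label{eq:flow}
\frac{d}{d\lambda}\,S^*GS=S^*\F_G(\dot G)S.
\end{equation}
The right-hand side commutes with $\tilde P=S^*P(G)S$. Differentiating $[S^*GS,\tilde P]=0$, we see that $d\tilde P/d\lambda$ commutes with $S^*GS$. It is off-diagonal with respect to $\tilde P$, so the gap forces it to vanish. Thus $S^*P(G(\lambda))S=P(G(0))$. If $G$ and $\dot G$ are sums of sparse families, then $S$ is generated by a sparse family.

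Under Assumption~\ref{ass:A}(i), we apply this to $H(s)$. In both cases of the assumption we therefore have a unitary $U$, generated by a sparse family, with $UPU^*=P(H_1)$.

Let $V$ be the circuit of Lemma~\ref{lem:circ}, with $\varepsilon$ to be chosen. Put $Y=U^*V$ and $e_x=Yh_xY^*-h_x$. Then $\|e_x\|\le\varepsilon$, and $(e_x)$ is sparse uniformly in $\varepsilon$. Fix $s\in[0,1]$ and consider
\[
G(\lambda)=(1-s)\Bigl(H_0+\lambda\sum_xe_x\Bigr)+sU^*H_1U,\qquad 0\le\lambda\le1.
\]
We have $G(1)=Y\bigl((1-s)H_0+sV^*H_1V\bigr)Y^*$, so it suffices to bound $\gap(G(1))$. Both $H_0$ and $U^*H_1U$ have $P$ as their low-energy projection. Hence $P(G(0))=P$ and $\gap(G(0))\ge\gamma$.

We now use the continuity argument of \cite{BH,MZ}. Suppose that $\gap(G(\lambda))\ge\gamma/2$ on $[0,\lambda_*]$. By \eqref{eq:flow},
\[
S(\lambda_*)^*G(\lambda_*)S(\lambda_*)=G(0)+(1-s)\int_0^{\lambda_*}\sum_xW_x(\lambda)\,d\lambda,
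\qquad W_x=S^*\F_G(e_x)S.
\]
Each $W_x$ commutes with $P$ and has norm at most $\varepsilon$. The family $\bW$ is sparse, uniformly in $\varepsilon$, $s$ and $\lambda$. By Lemma~\ref{lem:dec} and Proposition~\ref{prop:rel}, there is a real number $c$ such that
\[
\pm\Bigl(\int_0^{\lambda_*}\sum_xW_x\,d\lambda-c\Bigr)\le\eta\,(H_0+1),
\]
where $\eta\to0$ as $\varepsilon\to0$, at a rate depending only on the data. The factor $1-s$ in front of the perturbation is also the coefficient of $H_0$ in $G(0)$. This is why $H_1$ need not be stable. Comparing the spectra on $\ker P$ and on $\operatorname{ran}P$, we find for $\eta<1$ that
\begin{align*}
\gap(G(\lambda_*))&\ge(1-s)\bigl[(1-\eta)E_{m+1}(H_0)-(1+\eta)E_m(H_0)-2\eta\bigr]+s\gamma\\
&\ge\gamma-\eta\bigl(\gamma+2E_m(H_0)+2\bigr).
\end{align*}
Here $E_m(H_0)\lesssim1$. This is clear for bounded $L$, and for large $L$ Assumption~\ref{ass:B}(i) gives $E_m(H_0)\lesssim|\Omega|e^{-L^\kappa}$. We fix $\varepsilon$ so that the last bound is at least $3\gamma/4$. The gap is continuous in $\lambda$, so it never falls to $\gamma/2$ on $[0,1]$. This proves \eqref{eq:main}.

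The segment in \eqref{eq:main} joins $H_0$ to $V^*H_1V$. Switching off the layers of $V$ one after another joins $V^*H_1V$ to $H_1$ without changing the spectrum. Both parts have bounded range, strength and speed. In the symmetric case the generator of $U$ is a family of invariant operators. The maps $\E_X$ commute with on-site unitaries, so the terms in Lemma~\ref{lem:dec} and the gates are invariant as well.
\qed

\appendix

\section{The Lieb-Robinson bound for multiple commutators}\label{app:LR}\label{LBmulti}

We prove Proposition~\ref{prop:LR}. Bounds on multiple commutators for rapidly decaying interactions were given in \cite{BP}. Here we double the time repeatedly, and at each step we replace the bound at short distances by the trivial one.

A \emph{kernel} is a function $\nu(z,S)\ge0$ of a site $z$ and a set $S$ with $1\le|S|\le k$. We put $\nu(z,\emptyset)=1$ and
\[
(\nu*u)(x,S)=\sum_{\varphi:S\to\Omega}u(x,\varphi(S))\prod_{z\in\varphi(S)}\nu(z,\varphi^{-1}(z)).
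\]
We say that $\nu$ \emph{dominates} an automorphism $\tau$ if, for every operator $M$ and $1\le|S|\le k$,
\begin{equation}\label{eq:dom}
\|\partial_S\tau(M)\|\le\sum_{\varphi:S\to\Omega}\|\partial_{\varphi(S)}M\|\prod_{z\in\varphi(S)}\nu(z,\varphi^{-1}(z)).
\end{equation}
Let $u_j$ be the restriction of $u$ to $|S|=j$, and let $\Gamma_j(\nu)=\max\{2,\|\nu_j\|_{k,\beta}\}$. Then
\begin{equation}\label{eq:star}
\|(\nu*u)_j\|_{k,\beta}\lesssim\sum_{i=1}^j\|u_i\|_{k,\beta}\sum_{j_1+\dots+j_i=j}\Gamma_{j_1}(\nu)\cdots\Gamma_{j_i}(\nu).
\end{equation}
Indeed, with $T=\varphi(S)$ and $S_z=\varphi^{-1}(z)$, (W1) gives
\[
w(S\cup\{x\})\le w(T\cup\{x\})\prod_{z\in T}w(S_z\cup\{z\}).
\]
If $y=x$, we sum over all the $S_z$ and then over $T$. If $y\in S_{z_0}$, we sum over the other $S_z$, then over $(x,T)$ with $T\ni z_0$, and finally over $(z_0,S_{z_0})$.

\begin{lem}\label{lem:dom}
\begin{enumerate}
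\item[(a)] For $|t|\le1$, $\tau_t$ is dominated by a kernel with all $\Gamma_j\lesssim1$.
\item[(b)] If $\nu$ dominates $\tau$, then $\nu*\nu$ dominates $\tau\circ\tau$.
\item[(c)] If $\nu$ dominates $\tau$ and $r\ge0$, then $\tau$ is also dominated by
\[
\tilde\nu(z,S)=2^{|S\cap B_r(z)|}\,\nu(z,S\setminus B_r(z)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $t\ge0$. Let $\nu^t=e^{t\mathbb{A}_\Phi}\nu^0$, where $\nu^0(z,S)$ is the indicator of $S=\{z\}$. Its norms are bounded by Lemma~\ref{lem:flow}. Let $v_t(S)$ be the right-hand side of \eqref{eq:dom} for $\nu^t$, so that $v_0(S)=\|\partial_SM\|$. A term of $(\mathbb{A}_\Phi v_t)(S)$ is indexed by $Z$, $z\in Z$ and a map $\varphi'$ on $(S\setminus Z)\cup\{z\}$. Define $\varphi$ to be $\varphi'$ on $S\setminus Z$ and the constant $\varphi'(z)$ on $S\cap Z$. The same term occurs in $\dot v_t(S)$, when the factor of $\varphi$ at the site $\varphi'(z)$ is differentiated. This correspondence is injective, so $\dot v_t\ge\mathbb{A}_\Phi v_t$. Since $\mathbb{A}_\Phi$ is nonnegative, Lemma~\ref{lem:flow} yields $\|\partial_S\tau_t(M)\|\le v_t(S)$.

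(b) Apply \eqref{eq:dom} twice, and group the pairs of maps by their composition. Over different points of its image, the intermediate sets are disjoint. Dropping this constraint increases the sum and gives $\nu*\nu$.

(c) For each $y\in S$, apply to $M$ the identity $1=\E_{B_r(y)}+(1-\E_{B_r(y)})$, and expand the second term by \eqref{eq:tel}. This writes $M$ as a sum of operators $M'$. They are indexed by a set $S_0\subset S$ and points $\varphi(y)\in B_r(y)$ for $y\in S_0$. Each $M'$ equals $\E_X\partial_{\varphi(S_0)}M$ for a set $X$ containing $B_r(y)$ for all $y\notin S_0$. We use
\[
\|\partial_S\tau(M')\|\le2^{|S_0|}\|\partial_{S\setminus S_0}\tau(M')\|
\]
and apply \eqref{eq:dom} to $S\setminus S_0$, or use $\|\tau(M')\|=\|M'\|$ if $S_0=S$. This extends $\varphi$ to $S$. A term vanishes if $\varphi(y)\in B_r(y)$ for some $y\notin S_0$. In the others the operator has norm at most $\|\partial_{\varphi(S)}M\|$. Each map $\varphi:S\to\Omega$ thus occurs once, with the coefficient prescribed by $\tilde\nu$.
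\end{proof}

Given $\nu$, write $\Gamma=\Gamma_1(\nu)$ and choose $r$ by $(1+r)^{D+\beta}=\Gamma$. Then $\Gamma_1(\tilde\nu)\lesssim\Gamma$, while the unweighted norm satisfies
\[
\|\tilde\nu_1\|_{k,0}\lesssim(1+r)^D+\Gamma(1+r)^{-\beta}=2\Gamma^{D/(D+\beta)}.
\]
On singletons, $\tilde\nu*\tilde\nu$ is a matrix product. Since
\[
(1+d(z,y))^\beta\lesssim(1+d(z,y'))^\beta+(1+d(y',y))^\beta,
\]
only one of its two factors has to carry the weight. Therefore
\begin{equation}\label{eq:rec1}
\Gamma_1(\tilde\nu*\tilde\nu)\lesssim\Gamma^\lambda,\qquad\lambda=1+\frac D{D+\beta}.
\end{equation}
Write $\Gamma_{\le j}=\max_{i\le j}\Gamma_i$. Counting the points of $B_r(z)$ and using (W2), we have $\Gamma_j(\tilde\nu)\lesssim\Gamma^j\,\Gamma_{\le j}(\nu)$. For $j\ge2$, each product in \eqref{eq:star} with $u=\nu=\tilde\nu$ has at most one factor of order $j$. Hence
\begin{equation}\label{eq:recj}
\Gamma_j(\tilde\nu*\tilde\nu)\lesssim\Gamma_{\le j}(\nu)\,\Gamma_{\le j-1}(\nu)^{C}.
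\end{equation}

Now let $t=2^nt_0$ with $|t_0|\le1$ and $n\ge0$ minimal. Start from the kernel for $\tau_{t_0}$, and perform the step $\nu\mapsto\tilde\nu*\tilde\nu$ $n$ times. The result dominates $\tau_t$. By \eqref{eq:rec1} it has $\log\Gamma_1\lesssim\lambda^n$. By \eqref{eq:recj} and induction on $j$, it has $\log\Gamma_j\lesssim\lambda^n$ for all $j\le k$. As $\lambda^n\lesssim(1+|t|)^\vartheta$, the proposition follows from \eqref{eq:star} with $u(x,S)=\|\partial_SM_x\|$. \qed

\section{Derivation of the inequality (\ref{eq:rel})}\label{app:rel}

The difficulty is that $W_x-\omega(W_x)$ nearly annihilates $P$ while its individual terms do not. We first truncate its range in a way that keeps this property. We then bound the difference between consecutive truncations, and add up the scales.

For bounded $L$ the inequality is trivial, so we assume that $L$ is large. We write $\F=\F_{H_0}$, $\K=\K_{H_0}$ and $M^{X,r}=\E_{\Omega\setminus X^r}M$. Note that $\|M-M^{X,r}\|\le2\dist(M,\Al_{X^r})$. The exponents $c,c_1,c_2,\dots$ depend only on the data, and $c\in(0,1]$ may be decreased finitely many times.

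Suppose that $H'=\sum_yQ_y$, with $\|Q_y\|\lesssim1$ and $\dist(Q_y,\Al_{B_r(y)})\lesssim e^{-r^c}$. Expand each $Q_y$ over balls, and apply Lemma~\ref{lem:flow} with $k=1$ to the sum $\sum_ye^{d(y,X)^{c/2}}\|\partial_yA(t)\|$, where $A\in\Al_X$ and $A(t)=e^{itH'}Ae^{-itH'}$. This sum grows at a bounded rate $v$. With \eqref{eq:tel} we get
\begin{equation}\label{eq:sr}
\|A(t)-A(t)^{X,r}\|\lesssim|X|\,e^{v|t|-r^{c/2}}\|A\|.
\end{equation}
Integrating against $f$ and decreasing $c$, we obtain
\begin{equation}\label{eq:loc}
\|M-M^{X,r}\|\lesssim|X|\,e^{-r^c}\|A\|\qquad\text{for }M=\F_{H'}(A),\ \K_{H'}(A).
\end{equation}

For self-adjoint $A\in\Al_X$ with $\diam X\le L^\kappa$, put $\hat A=(1-P)(\F(A)-\omega(A))$. This is an annihilator. By Assumption~\ref{ass:B}(i), it differs from $\F(A)-\omega(A)$ by $O(e^{-L^\kappa}\|A\|)$. It therefore obeys \eqref{eq:loc} as well, that bound being trivial for $r\ge L$. Since $\F(H_0)=H_0$, \eqref{eq:FK} gives for any $A$
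\begin{equation}\label{eq:kit}
A=\F(A)-i\sum_y[\hat h_y,\K(A)]+O\bigl(|\Omega|e^{-L^\kappa}\|A\|\bigr).
\end{equation}
We also use the annihilators $|\hat h_y|$ and $a_{y,\pm}=((|\hat h_y|\pm\hat h_y)/2)^{1/2}$. For positive operators, $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$. Hence these annihilators lie within $O(e^{-r^c})$ of $\Al_{B_r(y)}$.

\begin{lem}\label{lem:test}
There is $c_1\ge1$ such that the following holds if $n\ge2$, $n^{c_1}\le L$ and $|Y|\le n$.
\begin{enumerate}
\item[(a)] $\|PAP-\omega(A)P\|\lesssim e^{-n}\|A\|$ for $A\in\Al_Y$. If the supports of $A,B\in\Al_Y$ are more than $n^{c_1}$ apart, then $|\omega(AB)-\omega(A)\omega(B)|\lesssim e^{-n}\|A\|\|B\|$.
\item[(b)] There are distinct points $y_j\in Y$ and annihilators $Q_j$ with $|Q_j|_{y_j,2p}\lesssim n^{c_1}$ such that, for self-adjoint $A\in\Al_Y$,
\[
\pm A\le\|A\|\sum_jQ_j+C\bigl(\|AP\|+e^{-n}\|A\|\bigr).
\]
\item[(c)] If $x\in Y\subset B_n(x)$ and $A\in\Al_Y$ is self-adjoint, there is an annihilator $\tilde A$ with $\|\tilde A-A\|\lesssim\|AP\|+e^{-n}\|A\|$ and $|\tilde A|_{x,2p}\lesssim n^{c_1}\|A\|$.
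\end{enumerate}
\end{lem}

\begin{proof}
Let $r=n^{4/c}$ and $\zeta=e^{-n^2}$. Split $Y$ into the classes $Y_j$ of the equivalence relation generated by $d(y,y')\le2r$, and pick $y_j\in Y_j$. For $c_1$ large, $\diam Y_j\le2nr\le\min\{n^{c_1},L^\kappa\}$. Let $e$ run over the Hermitian matrix units of $\Al_{Y_j}$, of which there are at most $N^{2n}$. Define
\[
T_j=\sum_e\hat e^{\,2}+\sum_{y\in Y_j^{r/2}}\hat h_y^2,\qquad Q_j=\frac{T_j}{T_j+\zeta}.
\]
By \eqref{eq:loc}, $\|T_j-T_j^{Y_j,r'}\|\lesssim\exp(-2r'^{\,c/2})$ for $r'\ge r$. By the resolvent identity, replacing $T_j$ with $T_j^{Y_j,r'}$ changes $Q_j$ by $O(\exp(-r'^{\,c/2}))$. Thus $|Q_j|_{y_j,2p}\lesssim(nr)^{2p}$. Let $\bar Q_j$ be the result of the replacement for $r'=r$. The $\bar Q_j$ are positive contractions with disjoint supports, and $\|Q_j-\bar Q_j\|\lesssim\zeta$. Put $\Pi=\prod_j(1-\bar Q_j)$.

Since $\hat e^{\,2}\le T_j$, we have $\|\hat e(1-Q_j)\|\le\sqrt\zeta$. The same holds for $\hat h_y$ with $y\in Y_j^{r/2}$. Apply \eqref{eq:kit} to $e$, and bound the terms with $y\notin Y_j^{r/2}$ by \eqref{eq:loc}. This gives
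\[
\|(1-\bar Q_j)(e-\omega(e))(1-\bar Q_j)\|\lesssim e^{-n^2/3}.
\]
Let $\omega'$ be the product of the restrictions of $\omega$ to the $\Al_{Y_j}$. Expanding $A\in\Al_Y$ in products of matrix units costs a factor $e^{Cn}$, so
\begin{equation}\label{eq:test}
\|\Pi A\Pi-\omega'(A)\Pi^2\|\lesssim e^{-n^2/4}\|A\|.
\end{equation}
As $\|(1-\Pi)P\|\lesssim n\zeta$, the same bound holds for $PAP-\omega'(A)P$. Taking the trace, it holds for $\omega(A)-\omega'(A)$. This proves (a).

For self-adjoint $A$, apply \eqref{eq:test} to $A^2$ and use $\omega(A^2)\le\|AP\|^2$. We get $\|A\Pi\|\lesssim\|AP\|+e^{-n}\|A\|$. Up to an error of this size, $A$ equals $(1-\Pi)A(1-\Pi)$. Now (b) follows from $(1-\Pi)^2\le\sum_j\bar Q_j$. In (c) there is a single class, and we take $y_1=x$ and $\tilde A=Q_1AQ_1$.
\end{proof}

We normalize $\nn{\bW}_{K,\beta}\le1$. Changing the term with $Z=\{x\}$, we may also assume $\omega(W_x)=0$. Let $R_*\le R\le2L$ and $\ell=R^\theta$. The parameter $\theta\in(0,1/2)$ is small in terms of the data, and $R_*$ is a large constant chosen last. Implicit constants may depend on $\theta$ and $K$, but the exponents $c_i$ do not. The sign $\approx$ denotes equality up to an error smaller than any power of $1/R$.

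\begin{lem}\label{lem:trunc}
There are operators $W_x^R=\sum_{Z:\,|Z|\le\ell}N_{x,Z}$ with $\|W_x^RP\|\lesssim R^{-\theta K}$. Each $N_{x,Z}$ is self-adjoint, is supported in $Z^\ell\cap B_{5R}(x)$, and has norm at most $\|W_{x,Z}\|$. If $Z\subset B_R(x)$, then $N_{x,Z}=W_{x,Z}$.
\end{lem}

\begin{proof}
We drop the index $x$. By Lemma~\ref{lem:test}(a) with $n=L^\theta$,
\[
\|WP\|\le\sum_Z\|PW_ZP-\omega(W_Z)P\|\lesssim e^{-L^\theta}+L^{-\theta K}\lesssim R^{-\theta K}.
\]
Set $H^+=\sum_y|\hat h_y|$ and $H_R^+=\sum_{y\notin B_{2R}(x)}|\hat h_y|$. Both are positive and annihilate $P$. Moreover
\[
H^+\ge\sum_y\hat h_y=(1-P)(H_0-\omega(H_0))\ge\gamma(1-P).
\]
Write $\F_R=\F_{H_R^+}$, so that $\F_R(M)P=\hat f(H_R^+)MP$. It suffices to construct $N_Z$ with $N_ZP\approx\F_R(W_Z)P$, the error being proportional to $\|W_Z\|$. Indeed, we then have
\[
W^RP\approx\hat f(H_R^+)\Bigl(W-\sum_{|Z|>\ell}W_Z\Bigr)P=O(R^{-\theta K}).
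\]

If $Z\subset B_R(x)$, then $[H_R^+,W_Z]\approx0$, and $N_Z=W_Z$ will do. Otherwise, since $|Z|\le\ell$, there is $\rho\in[3R,4R]$ such that no point of $Z$ has distance from $x$ in $(\rho,\rho+\sqrt R\,]$. Let $Z_1=Z\cap B_\rho(x)$ and $Z_2=Z\setminus Z_1$. Let $W_Z'\in\Al_{Z_1}$ be the partial expectation of $W_Z$ in the state $\omega|_{\Al_{Z_2}}$, and put
\[
N_Z=\F_R(W'_Z)^{Z_1,\ell}.
\]
By \eqref{eq:loc}, it remains to show that $\F_R(W_Z-W_Z')P\approx0$.

Expanding in the matrix units of $\Al_{Z_2}$, we write $W_Z-W'_Z$ as $\|W_Z\|$ times a sum of at most $N^{2\ell}$ products $AB$. Here $A\in\Al_{Z_1}$, $B\in\Al_{Z_2}$, $\|A\|\le1$, $\|B\|\le2$ and $\omega(B)=0$. We claim that $\|\F_R(AB)P\|^2\lesssim e^{-\ell^2/2}$, which is enough.

Let $A_t$ and $B_t$ be the evolutions under $H_R^+$. Then
\[
P\,\F_R(AB)^*\F_R(AB)\,P=\iint f(t)f(t')\,PB_{t'}^*A_{t'}^*A_tB_tP\,dt\,dt'.
\]
All errors in the following replacements are $O(e^{-\ell^2/2})$. We restrict the times to $|t|,|t'|\le\ell^3$. By \eqref{eq:sr}, we may localize $A_t$ and $B_t$ within a distance $r=\ell^{8/c}$ of $Z_1$ and $Z_2$. We apply Lemma~\ref{lem:test}(a) to $Y=Z^r$ with $n=|Y|+\ell^2$. For small $\theta$, the two parts of $Y$ are more than $n^{c_1}$ apart. The integrand may therefore be replaced with
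\[
f(t)f(t')\,\omega(A_{t'}^*A_t)\,\omega(B_{t'}^*B_t)\,P.
\]
Since $d(Z_2,B_{2R}(x))\ge R$, Duhamel's formula and \eqref{eq:sr} allow us to evolve $B$ with $H^+$ instead of $H_R^+$. We then restore the full range of times. The integral becomes
\[
\iint|\hat f(E+E')|^2\,d\mu_A(E)\,d\mu_B(E')\;P,
\]
where $\mu_A$ is the spectral measure of $H_R^+$ for $\omega(A^*\cdot A)$, and $\mu_B$ is that of $H^+$ for $\omega(B^*\cdot B)$. The first lives on $[0,\infty)$. The second lives on $[\gamma,\infty)$, apart from an atom at $0$ of mass at most $\|PBP\|^2\lesssim e^{-2n}$. Only this atom contributes, by the support property of $\hat f$. The claim follows.
\end{proof}

\begin{lem}\label{lem:scale}
Let $K_1>0$ and $I=\lceil K_1/\theta\rceil$. Let $A=\sum_ZA_Z$ be a sum of self-adjoint terms, in which sets may be repeated. Suppose that each support $Z$ lies in $B_{5R}(x)$ and is covered by at most $\ell$ balls of radius $\ell$. Suppose also that $\sum_Z\|A_Z\|\lesssim1$ and $\|AP\|\lesssim R^{-K_1-DI}$. Then
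\[
\pm A\le\sum_{y\in B_{6R}(x)}G_y+CR^{-K_1},
\]
where the $G_y$ are annihilators with
\[
|G_y|_{y,2p}\lesssim\ell^{c_2}\sum_{Z:\,d(y,Z)\le3I\ell}\|A_Z\|.
\]
The implicit constants may depend on $I$, but $c_2$ does not.
\end{lem}

\begin{proof}
Write $\pi_A^s(y)=\sum_{d(y,Z)\le s}\|A_Z\|$. We describe one step of an iteration. It only requires that each $Z$ lie within $O(\ell)$ of $B_{5R}(x)$ and be covered by $O(\ell)$ balls of radius $O(\ell)$. Then $|Z^{2\ell}|\lesssim\ell^{D+1}$.

Put $M=\sum_Z\K(A_Z)^{Z,\ell}$, and let $\bar a_{y,\pm}$ be the truncation of $a_{y,\pm}$ to $B_\ell(y)$. The operator $B_{y,\pm}=i[\bar a_{y,\pm},M]$ is self-adjoint and involves only the sets $Z$ with $d(y,Z)\le2\ell$. So $\|B_{y,\pm}\|\lesssim\mu_y:=\pi_A^{2\ell}(y)$. We use \eqref{eq:kit}, \eqref{eq:loc} and $\hat h_y=a_{y,+}^2-a_{y,-}^2$ to obtain
\begin{equation}\label{eq:had}
A\approx\F(A)-\sum_{y,\pm}\pm\bigl(a_{y,\pm}B_{y,\pm}+B_{y,\pm}a_{y,\pm}\bigr).
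\end{equation}

Consider the first term. We have $\F(A)\approx\omega(A)+\sum_ZT_Z$ with $T_Z=\F(A_Z)^{Z,\ell}-\omega(A_Z)$, and $|\omega(A)|\le\|AP\|$. Since $\F(A_Z)$ commutes with $P$, Lemma~\ref{lem:test}(a) gives $T_ZP\approx0$. We bound each $\pm T_Z$ by Lemma~\ref{lem:test}(b), with $Y=Z^\ell$ and $n=\ell^{D+2}$. For the other terms of \eqref{eq:had}, we use
\[
\pm(aB+Ba)\le\ell^{D+2}\mu_y\,a^2+\ell^{-D-2}\mu_y^{-1}B^2,
\]
omitting the sites with $\mu_y=0$. Altogether, up to an error $\approx0$,
\begin{equation}\label{eq:step}
\pm A\le\sum_yG_y+A'+\|AP\|,\qquad A'=\ell^{-D-2}\sum_{y,\pm}\mu_y^{-1}B_{y,\pm}^2 .
\end{equation}
Here the $G_y$ are annihilators with $|G_y|_{y,2p}\lesssim\ell^{c_2}\mu_y$, and $c_2=(D+2)c_1$.

Expand $B_{y,\pm}^2$ into symmetrized products indexed by pairs $Z,Z'$. Such a product is supported in $Z^{3\ell}\cup Z'^{\,3\ell}$ and has norm $\lesssim\|A_Z\|\|A_{Z'}\|$. The sum over one of the two sets cancels $\mu_y^{-1}$, and the sum over $y$ costs $O(\ell^{D+1})$. Hence
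\[
\pi_{A'}^s\lesssim\ell^{-1}\pi_A^{s+3\ell},
\]
and the sum of the norms of the terms also gains a factor $O(\ell^{-1})$.

Next, $\|\K(A)P\|\lesssim\|AP\|$, $M\approx\K(A)$ and $\bar a_{y,\pm}P\approx0$. Thus $\|B_{y,\pm}P\|\lesssim\|AP\|$ up to an error $\approx0$. Only $O(R^D)$ sites $y$ occur, so $\|A'P\|\lesssim R^D\|AP\|$ up to such an error.

We may therefore apply \eqref{eq:step} to $A'$ and continue. After $I$ steps, the remaining operator has norm $\lesssim\ell^{-I}\le R^{-K_1}$. The accumulated scalar errors are $\lesssim R^{-K_1}$, and the accumulated $G_y$ obey the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
We choose the parameters in the following order. Let
\[
\kappa_1=\frac1{2Dc_1},\qquad c_3=Dc_1+2p+1,\qquad K_1=\max\{c_3+2,\ D/\kappa_1\}.
\]
Take $\theta$ small enough for the lemmas above, and such that $\theta(c_2+D+1)\le\min\{1,\beta/2\}$. This fixes $I$. Take $K$ with $\theta K\ge K_1+DI+\beta$. Finally take $R_*$ to be a large power of $2$.

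Let $R$ run over the powers of $2$ from $R_*$ up to the first one, $R^*$, that is at least $L$. For $R>R_*$ put $\Delta_x^R=W_x^R-W_x^{R/2}$. The terms with $Z\subset B_{R/2}(x)$ and $|Z|\le(R/2)^\theta$ cancel in this difference. Every other $Z$ has $\diam Z>R/2$ or $|Z|>(R/2)^\theta$, so its weight in $\nn{\bW}_{K,\beta}$ is $\gtrsim R^\beta$. Lemmas~\ref{lem:trunc} and \ref{lem:scale} give
\begin{equation}\label{eq:delta}
\pm\Delta_x^R\le G_x^R+CR^{-K_1},\qquad G_x^R=\sum_yG_{x,y}^R,
\end{equation}
with
\[
\sum_x|G^R_{x,y}|_{y,2p}\lesssim\ell^{c_2+D}R^{-\beta}\le R^{-\beta/2}.
\]
By Assumption~\ref{ass:B}(ii), applied to the annihilators $\sum_xG^R_{x,y}$,
\begin{equation}\label{eq:G}
\sum_xG_x^R\le CR^{-\beta/2}H_0.
\end{equation}
For fixed $x$ we have $\sum_y|G^R_{x,y}|_{y,2p}\lesssim\ell^{c_2+D+1}\le R$. Since $d(x,y)\le6R$, it follows that $|G_x^R|_{x,2p}\lesssim R^{c_3}$.

It remains to deal with the scalar errors in \eqref{eq:delta}. Let $R_1$ be the largest power of $2$ not exceeding $L^{\kappa_1}$. For $R\ge R_1$ they are harmless, because $|\Omega|\sum_{R\ge R_1}R^{-K_1}\lesssim1$. For $R\le R_1$, apply Lemma~\ref{lem:test}(c) with $Y=B_{5R}(x)$ and $n=CR^D$. It gives annihilators $\tilde W_x^R$ with
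\[
\|\tilde W_x^R-W_x^R\|\lesssim R^{-K_1},\qquad|\tilde W_x^R|_{x,2p}\lesssim R^{c_3}.
\]
For $R_*<R\le R_1$, consider the annihilator
\[
X=\pm(\tilde W_x^R-\tilde W_x^{R/2})-G_x^R.
\]
It satisfies $X\le\delta:=CR^{-K_1}$ and $|X|_{x,2p}\lesssim R^{c_3}$.

The function $g(u)=\sin u+1-\cos u$ has $g(0)=0$, $|g|\le3$, and $g(u)\ge u$ for $u\le1$. By Duhamel's formula it is operator Lipschitz with constant $2$. Hence $T=\delta g(X/\delta)$ is an annihilator with $T\ge X$, $\|T\|\le3\delta$ and $|T|_{x,2p}\lesssim R^{c_3}$. Consequently
\[
|T|_{x,p}\le\|T\|+\bigl(\|T\|\,|T|_{x,2p}\bigr)^{1/2}\lesssim R^{-1}.
\]
Together with \eqref{eq:G} and Assumption~\ref{ass:B}(ii), this yields
\[
\pm\sum_x\bigl(\tilde W_x^R-\tilde W_x^{R/2}\bigr)\le C\bigl(R^{-\beta/2}+R^{-1}\bigr)H_0 .
\]

Finally we write
\[
W_x=\tilde W_x^{R_*}+\sum_{R_*<R\le R_1}\bigl(\tilde W_x^R-\tilde W_x^{R/2}\bigr)+\bigl(W_x^{R_1}-\tilde W_x^{R_1}\bigr)+\sum_{R>R_1}\Delta_x^R+\bigl(W_x-W_x^{R^*}\bigr)
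\]
and sum over $x$. The first term is controlled by Assumption~\ref{ass:B}(ii), and the second by the preceding display. The fourth is controlled by \eqref{eq:delta} and \eqref{eq:G}. The third has norm $\lesssim R_1^{-K_1}$. The fifth consists of the terms with $|Z|>(R^*)^\theta$ and has norm $\lesssim L^{-\theta K}$. These last two contribute $O(1)$ in total, and \eqref{eq:rel} follows.
\end{proof}

\section{Criteria for stability}\label{app:ex}

\begin{lem}\label{lem:C1}
Suppose that $\gap(H_0+\sum_xV_x)>0$ for all self-adjoint $V_x$ with $|V_x|_{x,p}\le\varepsilon_*$. Then Assumption~\ref{ass:B}(ii) holds with $C_1=1/\varepsilon_*$.
\end{lem}

\begin{proof}
The operator $H_0-s\sum_xT_x$ commutes with $P$ and equals $H_0$ on $\operatorname{ran}P$. Its lowest eigenvalue on $\ker P$ starts above $E_m(H_0)\ge0$. For $s\le\varepsilon_*$ it cannot reach $E_m(H_0)$, since the gap would then close. Thus $H_0-\varepsilon_*\sum_xT_x\ge0$.
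\end{proof}

The next lemma is a version of the relative bound of Michalakis and Zwolak \cite{MZ}, whose argument we follow. Suppose that $h_x\ge0$ and $h_xP=0$. Let $H_{x,r}=\sum_{y\in B_r(x)}h_y$, and let $P_{x,r}$ be the projection onto its kernel.

\begin{lem}\label{lem:C2}
Suppose that $L\ge1$ and that, for some $p_0\ge0$ and $\kappa_0\in(0,1]$,
\[
1-P_{x,r}\le C(1+r)^{p_0}H_{x,r}\qquad\text{for all }x,r,
\]
and
\[
\|P_{x,2r}AP_{x,2r}-\omega(A)P_{x,2r}\|\le Ce^{-r^{\kappa_0}}\|A\|\qquad\text{for }A\in\Al_{B_r(x)},\ r\le L^{\kappa_0}.
\]
Then Assumption~\ref{ass:B} holds with $\kappa=\kappa_0^2$ and any $p>2\max\{p_0+D,\,D/\kappa_0\}$.
\end{lem}

\begin{proof}
Part (i) follows from $P\le P_{x,2r}$ with $r=L^{\kappa_0}$. For (ii), let $n$ be the largest integer with $2^n\le L^{\kappa_0}$. Put $\Pi_j=P_{x,2^{j+1}}$ for $0\le j\le n$, $\Pi_{-1}=1$ and $\Pi_{n+1}=P$. Let $\Delta_j=\Pi_{j-1}-\Pi_j$.

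The truncation $T'$ of $T_x$ to $B_{2^j}(x)$ has $\|T'-T_x\|\lesssim2^{-pj}$, and so $\omega(T'^2)\lesssim2^{-2pj}$. The second hypothesis, applied to $T'^2$, gives $\|T_x\Pi_j\|\lesssim2^{-pj}$. Hence $\|\Delta_iT_x\Delta_j\|\lesssim2^{-p(i+j)/2}$. By the Cauchy--Schwarz inequality,
\[
T_x\le C\sum_{j=0}^{n+1}2^{-pj/2}\Delta_j .
\]
For $j\le n$, the sum of $\Delta_j\le1-\Pi_j$ over $x$ is at most $C2^{j(p_0+D)}H_0$. For $j=n+1$, the sum is at most $|\Omega|H_0/\gamma\le C2^{nD/\kappa_0}H_0$. The resulting series converges by the choice of $p$.
\end{proof}

\end{document}
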